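# Distorted icosahedral order cannot fill space in liquid and glassy phases

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of supercooled cyclohexane have shown that the distorted icosahedron ⟨0,1,10,2⟩ outnumbers the full icosahedron ⟨0,0,12,0⟩ and forms a network across the system. We examine analytically whether this distortion can remove the geometrical frustration of icosahedral order, and prove that it cannot. Every generic Voronoi tessellation of a periodic box contains a cell with at least 14 faces. If molecular separations are bounded below and voids are bounded in size, such cells make up a positive fraction of the system, uniformly in the system size. Hence no mixture of cells with 13 or fewer faces fills space, whatever the molecular shape, force field or temperature. The number 14 is optimal. The proof analyses the smallest set of Voronoi faces that cuts the system in two.

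## 1. Introduction

A liquid cooled below its melting point can develop local structures that do not belong to its crystal. Frank proposed the icosahedron as such a structure [1], and its inability to fill space underlies the frustration picture of the glass transition [2,3].

Mizuguchi, Tatsumi and Fujiwara found icosahedral order in all-atom simulations of cyclohexane, a non-spherical molecule [4]. The most common Voronoi cell was the 13-faced ⟨0,1,10,2⟩, ahead of the 12-faced ⟨0,0,12,0⟩. On cooling, its clusters merged into a single network that spanned the box. The authors associated this order with geometrical frustration.

The classical frustration argument does not cover this cell. A tessellation made only of ⟨0,0,12,0⟩ cells, four at each vertex, closes up into a finite polytope in curved space [5]. Once other cells are admitted, that rigidity is lost. Disclination theory [6] and the Frank–Kasper phases [7] suggest a mean coordination number near 13.4, but only for nearly regular tetrahedra. These cannot be assumed for non-spherical molecules. The network of distorted icosahedra might therefore, in principle, grow until every molecule is the centre of one.

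The closest rigorous results that we know of need additional hypotheses.

- Kusner proved that the mean number of faces in a periodic foam is at least 13.39… when all films are minimal surfaces obeying Plateau's laws [8].
- Delgado-Friedrichs and O'Keeffe showed by computer enumeration that a simple tiling whose cells are all symmetry-equivalent needs at least 14 faces per cell [9].
- Lee, Lim and Nevo recently showed that a simplicial triangulation of the three-torus needs 15 vertices [10]. This excludes all triangulations that have at most 13 neighbours per vertex merely because they are small.

None of these applies to a large disordered configuration. Here we prove the bound of 14 with no assumption on angles, symmetry or size. The 15-vertex bound follows immediately.

Our strategy is a discrete version of the minimal-surface argument by which Schoen and Yau excluded positive scalar curvature on the three-torus [11]. Measuring area by the number of edges crossed is familiar from the work of Jaco and Rubinstein [12]. The local counting uses the discharging method of planar graph theory. No simulation or computer enumeration is used.

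Section 2 sets up the tessellation and the analysis of a cut. Section 3 states and proves the two theorems and discusses their meaning for cyclohexane. Section 4 gives our conclusions.

## 2. Methods

### 2.1. Tessellation procedure

We consider the molecular centres in a periodic box. The configuration is *generic* if no empty sphere passes through five centres. Its Voronoi tessellation is then dual to the Delaunay triangulation. After replicating the box if necessary, this is a simplicial triangulation $K$ of the torus $T^3$.

The degree $d_v$ of a vertex is the number of faces of its cell. The *link* of $v$ is the triangulated sphere formed by its neighbours. The *ring* of an edge is the cycle of vertices around it. The length of the ring, called the *valence*, is the number of sides of the dual Voronoi face.

**Lemma 1.** *Every simplicial triangulation of $T^3$ can be replaced by one whose graph is a subgraph of the original and whose valences are all at least 4.*

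*Proof.* Let the edge $uv$ have ring $abc$. If $abc$ is not a triangle of $K$, replace the three tetrahedra around $uv$ by $uabc$ and $vabc$.

If $abc$ is a triangle, then $uabc$ and $vabc$ cannot both be tetrahedra, since $K$ would be the boundary of a 4-simplex. Say $uabc$ is not. Its four faces form a sphere, which bounds a ball because $T^3$ is irreducible. This ball contains an interior vertex, and we replace the ball by one tetrahedron.

Both operations delete edges and create none, so the process ends. ∎

From now on all valences are at least 4. Equivalently, every link has minimum degree at least 4.

A triangulated disc with $\ell$ boundary vertices and $i$ interior vertices has $2i+\ell-2$ triangles and $3i+\ell-3$ non-boundary edges. Therefore

$$\text{sum of interior degrees}\le 3i+\ell-3+\tfrac12 i(i-1).\tag{1}$$

In particular, a side of a 3-cycle in a link contains either no vertices or at least three.

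### 2.2. Structural analysis of a cut

**Cuts.** We unroll the box vertically to obtain a triangulation of $T^2\times\mathbb R$. A *lower set* $S$ contains all sufficiently low vertices and no sufficiently high ones. Colour $S$ black and its complement white. Edges with ends of different colours are *cut edges*. Their number is $A(S)$, and $W$ is the set of their endpoints.

For $v\in W$, let $L_v$ be the subcomplex of its link induced by the neighbours of the opposite colour. Let $L_v$ have $c_v$ vertices and $t_v$ triangles. Unmarked sums run over $W$. Thus $\sum c_v=2A(S)$, and $\sum t_v$ counts the tetrahedra coloured three against one. We call the monochromatic face of such a tetrahedron its *base*.

**Surfaces.** Take one copy of the base of each tetrahedron with exactly three black vertices. If the ring of a black edge contains both colours, each maximal run of white vertices in it is bounded by two such tetrahedra. Glue their bases along that edge. This pairs all sides of the bases and produces a closed surface, possibly disconnected.

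Modulo 2, the bases sum to the boundary of the union of the all-black tetrahedra. They therefore represent the non-zero class of $H_2(T^2\times\mathbb R;\mathbb Z_2)=\mathbb Z_2$. Choose a component $F$ of the glued surface whose image represents this class. Split that image modulo 2 into inclusion-minimal 2-cycles, and choose one of them, $Z$, that represents the class. Let $X$ be its vertex set. The cycle $Z$ separates the tetrahedra into those *below* it and those *above* it.

Write $f_1$ and $f_2$ for numbers of edges and triangles. Minimal cycles satisfy the known bound [13]

$$f_1(Z)\ge 3|X|-6.\tag{2}$$

Indeed, by minimality the boundaries of the triangles of $Z$ span a space of dimension $f_2-1$. This lies in the cycle space of a connected graph, which has dimension $f_1-|X|+1$. Combining this with $3f_2\ge2f_1$ gives (2).

We repeat the construction for white. Let $U\subset W$ be the union of the two disjoint sets $X$. At a vertex $v$, the symbols $F$ and $Z$ refer to the colour of $v$. Define

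- $k_v$, the number of vertices of $F$ that lie over $v$;
- $r_v$, the number of edges at $v$ that $F$ covers at least twice.

Every $v\in U$ has $k_v\ge1$. We call $v$ *ordinary* if $v\in U$ and $k_v=1$.

In the link of $v$, the two-coloured triangles form closed *bands*, one for each boundary circle of a thin neighbourhood of $L_v$. Following a band reproduces the gluing rule, so distinct vertices of $F$ over $v$ correspond to distinct bands. If $v$ is ordinary, all triangles of $Z$ at $v$ come from a single band.

**Shields.** A *shield* of $v\in U$ is a set $H$ of its neighbours with two properties:

1. $H$ contains every neighbour of $v$ along an edge of $Z$.
2. All tetrahedra at $v$ that have a vertex outside $H\cup\{v\}$ lie on the same side of $Z$.

The set of all neighbours is trivially a shield. Let $H_v$ be a smallest one, and put $g_v=\max(0,\,104-16|H_v|)$. Put $g_v=0$ outside $U$.

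**Charges.** We give each $v\in W$ the integer charge

$$q_v=16c_v-14t_v+b_v,\qquad b_v=22k_v-50\cdot\mathbf 1_{v\in U}+g_v+r_v.\tag{3}$$

The definitions give

$$b_v\ge\begin{cases}-28&\text{always},\\ -6&\text{if $v$ is not ordinary},\\ -20&\text{if $v$ is ordinary and }|H_v|\le6,\\ -4&\text{if $v$ is ordinary and }|H_v|\le5.\end{cases}\tag{4}$$

## 3. Results and Discussion

**Theorem 1.** *Every simplicial triangulation of $T^3$ has a vertex of degree at least 14. In particular, every generic periodic Voronoi tessellation has a cell with at least 14 faces.*

**Theorem 2.** *For every $\lambda>0$ there is a $\delta(\lambda)>0$ with the following property. Let $N$ centres form a generic configuration in a periodic cubic box. Suppose that the centres are at least $\sigma$ apart and that every point is within $\lambda\sigma$ of a centre. Then at least $\delta(\lambda)N$ cells have 14 or more faces.*

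To prove Theorem 1, suppose that all degrees are at most 13. Lemma 1 preserves this property. Choose a lower set $S$ that minimises $A(S)$.

Recolouring a finite monochromatic set $Y$ that spans $e(Y)$ edges changes $A$ by

$$\sum_{v\in Y}(d_v-2c_v)-2e(Y).$$

This change cannot be negative, which has two consequences.

**(P1)** Every $v\in W$ has $c_v\le d_v/2$. Thus $c_v\le6$, and $L_v$ is not the whole link.

**(P2)** No three vertices of one colour, each with $c_v=6$, form a path. The change would be at most $39-36-4=-1$.

We show first that the total charge is bounded by a constant, and then that it grows in proportion to $|W|$.

**Lemma 2.** $\sum q_v\le304$.

*Proof.* Fix one colour. Let $I=\{v\in X:|H_v|\le6\}$ and $X'=X\setminus I$.

We divide the vertices outside $X'$ into a lower part $P$ and an upper part $Q$. A vertex outside $X$ has all its tetrahedra on one side of $Z$ and goes to that side. A vertex of $I$ goes to the side specified by its shield, or to either side if the shield condition is vacuous.

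Both $P$ and $P\cup X'$ are lower sets. With $e(P,Q)$ the number of edges between $P$ and $Q$, minimality gives

$$2A(S)\le A(P)+A(P\cup X')=\sum_{v\in X'}d_v-2e(X')+2e(P,Q).\tag{5}$$

Each edge of $Z$ not contained in $X'$ can be written $vu$ with $v\in I$ and $u\in H_v$. The same is true of each edge between $P$ and $Q$, since otherwise a tetrahedron containing it would lie both below and above $Z$. An edge of both kinds has both ends in $I$, and each end belongs to the shield of the other. Hence

$$e(X')-e(P,Q)\ge f_1(Z)-\sum_{v\in I}|H_v|.$$

With (2) and (5), this gives

$$2A(S)\le 7|X|+12-\sum_{v\in I}(13-2|H_v|).$$

Adding the two colours and multiplying by 8, we obtain

$$16\sum c_v+\sum g_v\le56|U|+192.\tag{6}$$

Each surface $F$ is closed and connected. By Euler's formula, its number of triangles is at least twice its number of vertices minus 4. Therefore

$$2\sum k_v-\sum t_v\le8.\tag{7}$$

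Moreover, $3f_2(F)=2f_1(F)$, and $f_1(F)$ is at least $f_1(Z)$ plus the number of multiply covered edges. Using (2) for both colours gives

$$6|U|+\sum r_v-3\sum t_v\le24.\tag{8}$$

The sum $(6)+11\times(7)+(8)$ is the assertion. ∎

Next we redistribute the charge. Call $w$ a *wheel vertex* if $L_w$ consists of five triangles around a hub, with no further edge. The five other vertices of $L_w$ form its *rim*.

**(R1)** Suppose that $w$ is an isolated vertex of $L_v$, or equivalently that $v$ is an interior vertex of $L_w$. Then $L_w$ contains $v$ and the ring of $vw$, so this edge has valence 4 or 5. For valence 4, $v$ gives 11 to $w$. For valence 5, $w$ gives 4 to $v$.

**(R2)** A wheel vertex receives 3 from each of its rim vertices $v$ with $c_v\le5$.

Let $q_v^*$ be the resulting charge. The total is unchanged.

**Lemma 3.** *Every $v\in W$ has $q^*_v\ge0$. Equality is possible only in the following cases:*

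*(i) $c_v=1$, and the cut edge at $v$ has valence 5;*

*(ii) $L_v$ is a single triangle, and $v$ makes two payments under (R2);*

*(iii) $v$ is an ordinary wheel vertex, $r_v=0$, and exactly two of its rim vertices have $c\le5$.*

*Proof.* An isolated vertex of $L_v$ contributes $16-11=5$ to $q_v^*$ for valence 4, and $16+4=20$ for valence 5. Call the rest of $L_v$ its *core*. Let the core have $n$ vertices and $t=t_v$ triangles.

Let $h$ be the number of payments that $v$ makes under (R2). The recipients lie in the core, and by (P2) no three of them form a path. If $c_v=6$, then $h=0$.

The payment of 4 in (R1) is due from $v$ only if $L_v$ has an interior vertex of degree 5. This requires $n=6$ and $t\ge5$. It occurs at most once, since two such vertices need eight triangles and $t\le7$.

*Case 0: the core is empty.* If $v\notin U$, then $b_v\ge0$ and $q^*_v\ge5$. If $k_v\ge2$, there are at least two isolated vertices, so $q_v^*\ge10-6$.

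Otherwise $v$ is ordinary, and its band surrounds one isolated vertex $w$. The ring of $vw$ together with $w$ is a shield, because $Z$ does not separate the tetrahedra on the other side of this ring. By (4), the contribution of $w$ plus $b_v$ is at least $5-4$ for valence 4, and at least $20-20$ for valence 5. Equality gives (i).

In the remaining cases the core is non-empty. We omit the positive contributions of isolated vertices unless they are needed.

*Case 1: $t\le n-3$.* Since $h\le n\le 6$, we have $q^*_v\ge2n+14-3h>0$.

*Case 2: $t=n-2$.* Here $q^*_v\ge2n-3h$. For $n=6$ we have $h=0$.

For $n=4$ or $5$, suppose that $n-1$ core vertices are recipients. By (P2), every triangle contains the remaining vertex, and the edges opposite that vertex are pairwise disjoint. Then $t\le(n-1)/2<n-2$, a contradiction. So $h\le n-2$ and $q_v^*\ge1$.

For $n=3$ we have $h\le2$. Thus $q_v^*\ge0$, and equality gives (ii).

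For $n=2$, the charge is positive if $h\le1$, if $L_v$ has an isolated vertex, or if $v$ is not ordinary. Otherwise $L_v$ is an edge $ww'$ between two wheel vertices, and $v$ lies on both rims. The ring of $vw$ consists of $w'$ and the three neighbours of $v$ in the wheel $L_w$, and similarly for $vw'$. Thus $w$ and $w'$ have degree 4 in the link of $v$.

The triangles touching them form a disc bounded by a 4-cycle. Its vertices are distinct because the link has no vertex of degree 3. This cycle together with $w$ and $w'$ is a shield of size 6, so $q_v^*\ge32-20-6>0$.

*Case 3: $t\ge n-1$.* A component of the core with $j\le4$ vertices has at most $j-2$ triangles, because three triangles on four vertices would create a vertex of degree 3. Hence the core is connected, and $n$ is 5 or 6.

Call the faces of its plane graph, other than its triangles, *holes*. Since $L_v$ is induced, each hole contains a vertex of the link. By (1), a triangular hole contains at least three. If the holes have boundary lengths $\ell$, Euler's formula gives

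$$\sum_{\rm holes}(\ell-2)=2n-4-t\le n-3.\tag{9}$$

*Case 3a: one hole.* Its boundary has length at most 5. If it were not a simple cycle, it would be a 3-cycle with a pendant edge, and $n$ would be 6. The other side of that 3-cycle would contain exactly two vertices, contrary to (1).

The core is therefore a disc with $i=n-\ell\ge1$ interior vertices and $t=n+i-2$. The possibilities allowed by (1) are

$$(\ell,i)=(4,1),\ (3,3),\ (4,2),\ (5,1).$$

Again by (1), all interior degrees equal 4 unless $v$ is a wheel vertex.

If all interior degrees equal 4, then $v$ receives $11i$ under (R1), and

$$q_v^*\ge2n-3i-3h.$$

For $n=6$ this is at least 3. For $n=5$ we have $i=1$. The interior vertex $x$ is not a recipient, since $v$ is isolated in $L_x$, and the boundary 4-cycle contains at most two recipients. Thus $q_v^*\ge1$.

If $v$ is a wheel vertex, (P2) shows that at least two rim vertices have $c\le5$. Hence

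$$q_v^*\ge96-70-28-4+6=0,$$

and equality gives (iii).

*Case 3b: at least two holes.* If $n=5$, then (9) gives $t=4$ and two triangular holes. If in addition $L_v$ has an isolated vertex, then $h=0$ and $q_v^*\ge80-56-28+5=1$.

Otherwise $L_v$ equals its core. If $v$ is ordinary, its band runs around a single hole. The vertices inside that hole form a shield, because the rest of the link is connected and contains no neighbour of $v$ along an edge of $Z$. Using $d_v\le13$, (4) and (9), we obtain the following bounds, whether or not $v$ is ordinary.

| $n$ | $t$ | Holes | Vertices in any one hole | Lower bound on $q_v^*$ |
|---|---|---|---|---|
| 5 | 4 | two triangular | at most 5 | $80-56-6-15=3$ |
| 6 | 6 | two triangular | at most 4 | $96-84-6-4=2$ |
| 6 | 5 | two or three | at most 6 | $96-70-20-4=2$ |

This exhausts the cases. ∎

**Lemma 4.** *Every vertex of $W$ is within two cut edges of a vertex with $q^*\ge1$.*

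*Proof.* A vertex of type (ii) is joined by a cut edge to a wheel vertex. A vertex of type (i) is joined to a vertex $w$ for which $L_w$ has an interior vertex of degree 5. In both cases the neighbour has positive charge or is of type (iii). It therefore suffices to show that a vertex $w$ of type (iii) has a positively charged rim vertex.

Suppose that all five rim vertices have zero charge. Two of them, $y$ and $y'$, are then of type (ii), and the other three are wheel vertices. By (P2), $y$ and $y'$ are not adjacent on the rim. Each of the triangles $L_y$ and $L_{y'}$ contains $w$ and one further wheel vertex. By (P2) this is the same vertex $w'$ in both. Thus $y$ and $y'$ lie on the ring of the monochromatic edge $ww'$.

Suppose that an arc of this ring joins $y$ to $y'$ through vertices of their colour. The arc is a path in $L_w$, so it has an inner vertex $x$. Since $xww'$ is a triangle, $x$ is not the hub of $L_w$. It is therefore one of the three wheel vertices on the rim. However, both tetrahedra on $xww'$ have a fourth vertex of the colour of $x$. The edge $ww'$ of $L_x$ then lies in no triangle of $L_x$, which is impossible in a wheel.

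The ring of $ww'$ thus has at least two runs of the opposite colour. The link of $w$ has only one band and $k_w=1$, so $F$ contains all bases at $w$. Hence $F$ covers $ww'$ at least twice, contrary to $r_w=0$. ∎

*Proof of Theorem 1.* By Lemmas 2 and 3, at most 304 vertices have positive final charge. Lemma 4 and (P1) give $|W|\le304(1+6+30)$. Therefore

$$A(S)\le3|W|\le33744.\tag{10}$$

The argument applies equally after replicating the box $m\times m$ times horizontally. Fix a closed edge path of length $p$ in the unreplicated triangulation that represents the vertical period. It has $m^2$ infinite lifts. Each must cross the cut, and an edge lies on at most $p$ of them. Thus $A(S)\ge m^2/p$, which contradicts (10) for large $m$. ∎

To obtain a positive fraction, we apply the same count to nearly minimal cuts in many disjoint layers.

*Proof of Theorem 2.* Take $\lambda\sigma$ as the unit of length, and let $C$ denote constants depending only on $\lambda$. Delaunay edges have length at most 2, and degrees are at most $C$. Replication does not change the fraction in question, so the box side $\Lambda$ may be taken as large as needed. Apply Lemma 1, keeping the surviving vertices in place. Degrees do not increase, so it suffices to count vertices of degree at least 14 in the new triangulation.

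*Size of a cut.* Map each simplex affinely into the box using these positions. Each operation in Lemma 1 changes this map only inside a ball. Since $\pi_3(T^3)=0$, the map remains homotopic to the identity. For any lower set, the cycle $Z$ therefore projects onto the whole horizontal torus. Its triangles have area at most $\sqrt3$, so

$$|W|\ge\Lambda^2/C.\tag{11}$$

*Layers.* Let $D(z)$ be the union of the infinite components of the graph induced on heights below $z$. Let $E(z)$ be $D(z)$ together with the finite components of its complement. These lower sets increase with $z$ and have the following properties.

- All neighbours of $E(z)$ lie in $E(z+2)$.
- Each vertex of $E(z)$ is connected to the lower end within $E(z)$, and every other vertex is connected to the upper end outside $E(z)$.
- Each edge leaving $E(z)$ crosses height $z$, so $A(E(z))\le C\Lambda^2$.

Fix $z$ and $\eta>0$. Let $a_j$ be the minimum of $A(S)$ subject to

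$$E(z-2j)\subset S\subset E(z+2j).$$

This sequence is non-negative and non-increasing, with $a_0\le C\Lambda^2$. Hence some $j\le J=\lceil C/\eta\rceil$ satisfies $a_j-a_{j+1}\le\eta\Lambda^2$. Choose $S$ attaining $a_j$. Then

$$W\subset E(z+2j+2)\setminus E(z-2j-2).$$

Every recolouring within $W$ is admissible for $a_{j+1}$. By the second property, so are the sets $P$ and $P\cup X'$ in (5).

*Counting in one layer.* Let $n_{14}$ be the number of vertices of $W$ with degree at least 14. The proof of Lemma 2 now gives

$$\sum q_v\le304+Cn_{14}+32\eta\Lambda^2.$$

Call a set a *violation* if it is a single vertex with $c_v>d_v/2$, or a path forbidden by (P2) whose degrees are at most 13. Recolouring a violation lowers $A$ by at least 1, and the reductions add for disjoint, mutually non-adjacent violations. Since degrees are bounded, at most $C\eta\Lambda^2$ vertices belong to violations. Call these vertices and the $n_{14}$ vertices above *exceptional*.

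Apply (R2), and apply (R1) wherever the valence is 4 or 5. All final charges are at least $-C$. The proofs of Lemmas 3 and 4 are local, and remain valid at every vertex with no exceptional vertex within four cut edges. The number of positively charged vertices is therefore at most $C(1+n_{14}+\eta\Lambda^2)$, and a bound of the same form holds for $|W|$. With (11),

$$\Lambda^2\le C_0(1+n_{14}+\eta\Lambda^2),$$

where $C_0$ depends only on $\lambda$. Taking $\eta=1/(3C_0)$ and $\Lambda^2\ge3C_0$ gives $n_{14}\ge\Lambda^2/(3C_0)$.

*Summing the layers.* Values of $z$ spaced by $4J+4$ give disjoint layers. We can fit $\lfloor\Lambda/(4J+4)\rfloor$ of them into a set $E(z_0+\Lambda)\setminus E(z_0)$, which contains exactly one lift of each vertex. For large $\Lambda$, the box thus contains at least $\Lambda^3/C$ vertices of degree 14 or more. Since $N\le C\Lambda^3$, the theorem follows. ∎

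The number 14 cannot be raised in either theorem. All cells of the body-centred cubic lattice are ⟨0,6,0,8⟩, with 14 faces. It remains optimal when icosahedra are present, because the A15 structure consists of ⟨0,0,12,0⟩ cells and 14-faced ⟨0,0,12,2⟩ cells [7].

For cyclohexane, the three populations followed in Ref. [4] were ⟨0,0,12,0⟩, ⟨0,1,10,2⟩ and the fcc-like ⟨0,3,6,4⟩. They have 12, 13 and 13 faces. By Theorem 2, cells of these types have a combined fraction of at most $1-\delta$, at any temperature and cooling rate. This is consistent with the observed spanning network, which includes the shell molecules as well as the centres. The network can cross the entire system, but it always coexists with an extensive population of more highly coordinated molecules.

Two limitations should be noted. First, the theorems count all Voronoi faces, whereas Ref. [4] discarded faces smaller than 1% of the cell surface. No such bound holds after this truncation, since a slightly perturbed fcc crystal then has 12 faces in every cell. A comparison with simulations must use the untruncated cells. Second, the value of $\delta$ supplied by the proof is very small. It establishes that frustration persists in the thermodynamic limit, but it does not predict the measured populations.

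## 4. Summary and Conclusions

We proved that every generic periodic Voronoi tessellation contains a cell with at least 14 faces. Such cells form a positive fraction when separations and voids are bounded. The bound of 14 is sharp, and it needs neither the equal-pressure condition of Ref. [8] nor the symmetry condition of Ref. [9].

The frustration that was associated with distorted icosahedra in simulations of one molecule is thus a rigorous property of every such configuration, for molecules of any shape. Adding a thirteenth neighbour to the icosahedron does not remove it, and neither does mixing in any other cell with at most 13 faces. Determining the largest attainable fraction of ⟨0,1,10,2⟩ cells at realistic values of $\lambda$ remains an open problem.
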